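\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{Supp}}

\begin{document}

\title[The constructive Borel-Cantelli lemma by nested balls]
{The constructive Borel-Cantelli lemma by nested balls.
A short route to pseudorandom points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Hoyrup and Rojas proved that, in a complete computable metric
space with a computable probability measure, the computable points of a
constructive Borel-Cantelli set are dense in the support of the measure. We
give a shorter proof. It observes that the balls meeting a fixed tail
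intersection in positive measure can be enumerated, and then selects a
nested sequence of them.

We also give a direct derivation of the main application, the existence of
computable typical points in computable ergodic systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One often shows that an object exists by showing that a random object will
do. A computer, however, can only reach countably many points, and a set of
full measure may miss all of them. So it is natural to ask which
probabilistic arguments also produce computable examples. The first one to
examine is the following.

\medskip
\noindent\textbf{Borel-Cantelli Lemma.} \emph{If $\sum_n\mu(A_n)<\infty$,
then $\mu$-almost every point belongs to only finitely many $A_n$.}
\medskip

Galatolo, Hoyrup and Rojas \cite[Theorem 1]{GHR09} established an effective
counterpart (see Theorem \ref{main} for the precise statement).

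\medskip
\noindent\textbf{Theorem A.} \emph{Let $\mu$ be a computable probability
measure on a complete computable metric space. Suppose that the $A_n$ are the
complements of uniformly constructive open sets $U_n$, and that
$\sum_n\mu(A_n)$ converges effectively. Then the computable points belonging
to only finitely many $A_n$ are dense in the support of $\mu$.}
\medskip

For the uniform measure on Cantor space, results of this kind go back to
Schnorr \cite{Sch71}. In the general setting, the only proof we have found in
the literature is the original one, which is reproduced in
\cite[Section 3]{ABM22}. It first regroups the $U_n$ into a normal form. It
then builds open sets $V_i$ and indices $n_i$ subject to four conditions, one
of which compares the measure of $V_i$ with that of a tail of the sequence.
To restore these conditions at each step, it approximates an open set from
inside by a finite union of balls of sufficiently large measure. A separate
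lemma extracts the point.

\medskip
\noindent\textbf{A proof by nested balls.} We fix one tail intersection
$G=\bigcap_{n\geq k}U_n$ and call a ball $B$ \emph{heavy} if
$\mu(B\cap G)>0$. Heaviness is semi-decidable. Moreover, a heavy ball contains
arbitrarily small heavy balls inside any given $U_n$, $n\geq k$, because
countably many null sets have a null union. So we can search for nested heavy
balls which enter the $U_n$ one at a time, and their centers converge to the
required point. There is no normal form, no auxiliary sequence of indices and
no inner approximation, and no numerical bound on a measure is carried from
one step to the next.

The selection of nested balls is the familiar argument of the computable
Baire theorem \cite{YMT99,Bra01}, and the estimate behind semi-decidability
already occurs in \cite{GHR09}. What is new, as far as we know, is to use that
estimate as an exact test for a property of a single ball, so that Baire's
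argument applies directly. Section \ref{comparison} gives the comparison in
detail.

\medskip
\noindent\textbf{Pseudorandom points.} The second main result of \cite{GHR09}
concerns orbits with the statistics predicted by Birkhoff's theorem (see
Theorem \ref{typical}).

\medskip
\noindent\textbf{Theorem B.} \emph{In a computable ergodic system on a complete
space, the computable points whose time averages converge to the space
average, for every bounded continuous observable, are dense in the support of
the measure.}
\medskip

In \cite{GHR09} this is proved for compactly supported observables, assuming a
logarithmic speed of convergence. That assumption was removed in \cite{GHR10},
following the effective ergodic theorem of \cite{AGT10}. We include a short
deduction of Theorem B from Theorem A. It takes its use of the maximal
inequality from \cite{GHR10}, but involves only measures of open sets.

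Neither statement is claimed as new. No lemma of \cite{GHR09} is assumed, and
every fact about computable open sets and measures that we need is proved
below.

\section{Computability}

The definitions are those of \cite{GHR09}, and the facts in this section are
standard \cite{HR09}. A property of finite objects is \defin{semi-decidable}
if some algorithm halts exactly on the objects having it. When such an object
exists, one can be found by testing all candidates in parallel. A real number
$a$ is \defin{lower semi-computable} if $q<a$ is a semi-decidable property of
the rational $q$. The word \emph{uniformly} means that a single algorithm works
for all values of the parameters.

\subsection{Computable metric spaces}

\begin{definition}
A \defin{computable metric space} is a metric space $(X,d)$ with a dense
sequence of \defin{ideal points} whose mutual distances are uniformly
computable. A point $x$ is \defin{computable} if from $i$ one can compute an
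ideal point at distance at most $2^{-i}$ from $x$.

An \defin{ideal ball} is an open ball $B(s,r)$, given by an ideal center $s$
and a rational radius $r>0$. A \defin{constructive open set} is a union of
ideal balls, given by an algorithm enumerating them.
\end{definition}

For a constructive open set $V$, write $B(s,r)\Subset V$ if $d(s,s')+r<r'$ for
some ball $B(s',r')$ in the enumeration of $V$. An ideal ball is regarded as
enumerated by itself. The triangle inequality gives two facts.

\begin{enumerate}
\item[(a)] The relation $B\Subset V$ is semi-decidable, and it implies
$\overline{B}\subseteq V$.
\item[(b)] If $x\in V$, then $B\Subset V$ for every ideal ball $B\ni x$ of
small enough radius.
\end{enumerate}

(For (b), take an enumerated ball $B(s',r')\ni x$; any radius $r$ with
$2r<r'-d(x,s')$ is small enough.) In particular, $V\cap W$ is the union of the
balls $B$ with $B\Subset V$ and $B\Subset W$. So finite intersections of
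constructive open sets are constructive, uniformly.

\subsection{Computable measures}

Write $A^{\epsilon}=\{x:d(x,A)<\epsilon\}$.

\begin{definition}
A Borel probability measure $\mu$ is \defin{computable} if from $j$ one can
compute a probability measure $\mu_j$, with finitely many ideal atoms and
rational weights, at Prokhorov distance less than $\epsilon_j=2^{-j}$ from
$\mu$.
\end{definition}

Thus, for every Borel set $A$,
\begin{equation}\label{prokhorov}
\mu_j(A)\leq\mu(A^{\epsilon_j})+\epsilon_j
\qquad\text{and}\qquad
\mu(A)\leq\mu_j(A^{\epsilon_j})+\epsilon_j .
\end{equation}

\begin{lemma}\label{lsc}
If $\mu$ is computable, then $\mu(V)$ is lower semi-computable, uniformly in
the constructive open set $V$.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of atoms $s$ of $\mu_j$ with $B(s,\epsilon_j)\Subset V$.
By (a), the numbers $a_j=\mu_j(S_j)-\epsilon_j$ are uniformly lower
semi-computable, so it suffices to show that $\mu(V)=\sup_j a_j$. Since
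$S_j^{\epsilon_j}\subseteq V$, \eqref{prokhorov} gives $a_j\leq\mu(V)$.

Let $F_j$ be the closed set of points $x$ such that $B\Subset V$ for every
ideal ball $B\ni x$ of radius at most $\epsilon_j$. By (a) and (b), the $F_j$
increase to $V$. The atoms of $\mu_j$ in $F_j^{\epsilon_j}$ belong to $S_j$,
so \eqref{prokhorov} gives $a_j\geq\mu(F_j)-2\epsilon_j\to\mu(V)$.
\end{proof}

\section{Constructive Borel-Cantelli sets}

\begin{definition}
Uniformly constructive open sets $U_n$ form a \defin{constructive
Borel-Cantelli sequence} if from each rational $\epsilon>0$ one can compute an
integer $N(\epsilon)$ with
\[
\sum_{n\geq N(\epsilon)}\mu(X\setminus U_n)\leq\epsilon .
\]
The set $R=\bigcup_k\bigcap_{n\geq k}U_n$ is then called a
\defin{constructive Borel-Cantelli set}.
\end{definition}

\subsection{Finding the computable points}

\begin{theorem}\label{main}
Let $\mu$ be a computable probability measure on a complete computable metric
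space $X$, and let $R$ be a constructive Borel-Cantelli set. From any ideal
ball $B_0$ with $\mu(B_0)>0$ one can compute a point of
$B_0\cap R\cap\supp(\mu)$. Hence the computable points of $R$ are dense in
$\supp(\mu)$.
\end{theorem}

\begin{proof}
Find a rational $\delta$ with $0<\delta<\mu(B_0)$, and put $k=N(\delta)$ and
$G=\bigcap_{n\geq k}U_n\subseteq R$. Call an ideal ball $B$ \emph{heavy} if
$\mu(B\cap G)>0$. Since $\mu(X\setminus G)\leq\delta$, the ball $B_0$ is heavy.

The constructive open set $G_\epsilon=\bigcap_{k\leq n<N(\epsilon)}U_n$ (an
empty intersection being $X$) contains $G$, and
$\mu(G_\epsilon\setminus G)\leq\epsilon$. Therefore
\begin{equation}\label{test}
B\text{ is heavy}\iff
\mu(B\cap G_\epsilon)>\epsilon\ \text{ for some rational }\epsilon>0 .
\end{equation}
(From left to right, take any $\epsilon<\mu(B\cap G)$.) By Lemma \ref{lsc},
heaviness is semi-decidable.

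Given a heavy ball $B_i$, search for a heavy ball $B_{i+1}$ such that
\begin{equation}\label{step}
B_{i+1}\Subset B_i,\qquad B_{i+1}\Subset U_{k+i},\qquad
\operatorname{radius}(B_{i+1})\leq 2^{-i}.
\end{equation}
The search halts. Indeed, by (b), the countably many ideal balls satisfying
\eqref{step} cover $B_i\cap G$, which has positive measure, so one of them is
heavy.

The balls are nested, so by completeness their centers converge to a point $x$
which lies in every $\overline{B}_{i+1}$. This point is computable, being
within $2^{-i}$ of the center of $B_{i+1}$. By (a), $x\in B_i\cap U_{k+i}$ for
all $i$, so $x\in B_0\cap G$. Every neighborhood of $x$ contains some $B_i$,
so $x\in\supp(\mu)$.

Density follows because an open set meeting $\supp(\mu)$ contains an ideal
ball of positive measure.
\end{proof}

By Lemma \ref{lsc} the ideal balls of positive measure can be enumerated. So
the proof yields a uniformly computable sequence in $R$ which is dense in
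$\supp(\mu)$, the form of the theorem stated in \cite{GHR10,ABM22}.

\subsection{Relation to earlier arguments}\label{comparison}

\begin{remark}
The passage from a positive measure to a semi-decidable inequality, as in
\eqref{test}, is used in \cite[Claim 1]{GHR09}. There the inequality is kept as
part of the induction hypothesis: the current set $V$ must lie in all the
$U_n$ with $n_0\leq n<m$, for an $m$ so large that
$\mu(V)>\mu\bigl(\bigcup_{n\geq m}(X\setminus U_n)\bigr)$.

In general no ball can do this, which is why that proof needs finite unions.
For example, take Lebesgue measure on $[0,1]$ and let $U_n$ be the set where
the fractional part of $8^nx$ exceeds $2^{-n-1}$. An interval contained in
$U_{m-1}$ has length less than $8^{1-m}$, whereas for $m\geq2$ we have
$\mu(X\setminus U_m)=2^{-m-1}\geq 8^{1-m}$.

In our proof the ball is not required to lie in the set $G_\epsilon$ that
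certifies it. The certificate is discarded as soon as it is found, and the
ball enters just one more $U_n$ per step.
\end{remark}

\begin{remark}
The heavy balls are exactly those meeting the support $Y$ of the restriction
of $\mu$ to $G$, and each $U_n\cap Y$ with $n\geq k$ is dense in $Y$. So
\eqref{step} is the proof of the computable Baire theorem
\cite{YMT99,Bra01}, carried out on $Y$. The same principle gives computable
points in overt $\Pi^0_2$ sets \cite[Section 3]{HRSS19}. Nested balls of
positive measure are also used in \cite[Theorem 27]{PF14} to compute a point
in the support of a measure. A point of $Y$ need not lie in $G$, which is the
reason for the middle condition in \eqref{step}.
\end{remark}

\begin{remark}
Apart from the conclusion of Lemma \ref{lsc}, the proof of Theorem \ref{main}
uses only that $\mu$ is monotone and countably subadditive. The theorem thus
holds, with the same proof, for every outer measure which is uniformly lower
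semi-computable on constructive open sets. An example is the supremum of a
uniformly computable sequence of probability measures.
\end{remark}

\section{Pseudorandom points in dynamical systems}

Let $\mu$ be a computable probability measure on $X$, and let $T:X\to X$ be a
Borel map preserving $\mu$. We write $A_nf=\frac1n\sum_{i<n}f\circ T^i$, and
call $x$ \defin{typical} if $A_nf(x)\to\int f\,\mathrm{d}\mu$ for every bounded
continuous $f$.

\begin{definition}
$(X,\mu,T)$ is a \defin{computable ergodic system} if it is ergodic and $T$ is
computable on a set $\dom\,T=\bigcap_lD_l$ of full measure, where the $D_l$ are
uniformly constructive open sets. This means that from a constructive open set
$V$ one can compute a constructive open set $V'$ which agrees with $T^{-1}V$
on $\dom\,T$.
\end{definition}

We use three classical results. The first two can be found in
\cite[Section 1.6]{Wal82} and the third in \cite[Theorem 2.1]{Bil68}.

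\begin{itemize}
\item \emph{Ergodic theorem.} If $T$ is ergodic and $E$ is a Borel set, then
$A_n1_E\to\mu(E)$ almost everywhere, hence in measure.
\item \emph{Maximal inequality.} For a Borel set $E$ and $\eta>0$, we have
$\mu\{\sup_nA_n1_E>\eta\}\leq\mu(E)/\eta$.
\item \emph{Portmanteau theorem.} Probability measures $\nu_n$ converge weakly
to $\mu$ if $\liminf_n\nu_n(O)\geq\mu(O)$ for every open set $O$.
\end{itemize}

\subsection{Computing typical points}

\begin{theorem}\label{typical}
Let $(X,\mu,T)$ be a computable ergodic system with $X$ complete. The set of
typical points contains a constructive Borel-Cantelli set. Hence the
computable typical points are dense in $\supp(\mu)$.
\end{theorem}

We first express frequencies of visits by open sets. Put $V^{(0)}=V$,
$V^{(i+1)}=(V^{(i)})'$ and $D=\bigcap_{i,l}D_l^{(i)}\subseteq\dom\,T$. Since
$\mu(V')=\mu(V)$, the set $D$ has full measure. If $x\in D$, then
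$x\in D_l^{(i+1)}$ gives $Tx\in D_l^{(i)}$, so $T(D)\subseteq D$. By induction,
$V^{(i)}$ agrees with $T^{-i}V$ on $D$.

For rational $q>0$, let $W(V,n,q)$ be the set of points lying in more than
$qn$ of the sets $V^{(0)},\dots,V^{(n-1)}$. It is a constructive open set,
uniformly in $V,n,q$, and it agrees with $\{A_n1_V>q\}$ on $D$. In particular,
$\mu\{A_n1_V>q\}$ is uniformly lower semi-computable.

The next lemma is a one-sided version of the estimate in \cite{GHR10}.

\begin{lemma}\label{rate}
Given a constructive open set $V$ and rationals $0<q<\mu(V)$ and $\epsilon>0$,
one can compute $M$ such that
\[
\mu\{x: A_n1_V(x)\leq q\text{ for some }n\geq M\}\leq\epsilon .
\]
\end{lemma}

\begin{proof}
Find a rational $\eta>0$ with $q+2\eta<\mu(V)$. Then search for $p$ with
$\mu\{A_p1_V>q+2\eta\}>1-\epsilon\eta$; it exists by the ergodic theorem. The
set $E=\{A_p1_V\leq q+2\eta\}$ has measure less than $\epsilon\eta$. Since
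$q+2\eta<1$, we have $A_p1_V>q+2\eta-1_E$ everywhere. Composing with $T^i$
changes $A_n1_V$ by at most $i/n$, so
\[
A_n1_V\ \geq\ A_n(A_p1_V)-\frac pn\ >\ q+2\eta-A_n1_E-\frac pn .
\]
For $n\geq M=\lceil p/\eta\rceil$, the inequality $A_n1_V(x)\leq q$ therefore
forces $A_n1_E(x)>\eta$. The maximal inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Using Lemma \ref{lsc}, enumerate all pairs $(V_i,q_i)$ in which $V_i$ is a
finite union of ideal balls and $q_i$ is a rational with $0<q_i<\mu(V_i)$. By
Lemma \ref{rate}, compute $M_0<M_1<\cdots$ such that, outside a set of measure
at most $2^{-j}$, we have $A_n1_{V_i}>q_i$ for all $i\leq j$ and $n\geq M_j$.
The sets
\[
U_j=\bigcap_{i,l\leq j}D_l^{(i)}\ \cap\
\bigcap_{i\leq j}\ \bigcap_{M_j\leq n<M_{j+1}}W(V_i,n,q_i)
\]
are uniformly constructive and $\mu(X\setminus U_j)\leq2^{-j}$, so they form a
constructive Borel-Cantelli sequence.

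Suppose that $x\in U_j$ for all large $j$. Then $x\in D$ and, for each $i$, we
have $A_n1_{V_i}(x)>q_i$ for all large $n$. Every open set $O$ is an increasing
union of finite unions of ideal balls, so $\liminf_nA_n1_O(x)\geq\mu(O)$. By
the portmanteau theorem, the measures $\frac1n\sum_{i<n}\delta_{T^ix}$ converge
weakly to $\mu$, that is, $x$ is typical. Theorem \ref{main} now applies.
\end{proof}

The idea of testing typicality on sets rather than on functions is also used
in \cite{GacHR09}, with sets of computable measure. Here lower bounds on
measures are enough.

\end{document}
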